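# Persistence and instability of stationary undular bores for the modified Korteweg–de Vries–Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how stationary undular bores of the modified Korteweg–de Vries–Burgers equation respond to perturbations when the viscosity $\gamma$ is small. Both signs of the cubic term are treated. An exact quadratic identity is derived for the linearized equation. If the two boundary values have the same sign, it shows that perturbations grow at most at a rate $O(\gamma)$, so the bore persists on the viscous time scale. In the focusing case with boundary values of opposite signs, we prove that the growth rate is of order one. A perturbation of size $e^{-\nu/\gamma}$, with $\nu>0$ fixed, then moves the solution a fixed distance from every translate of the bore within a time $O(1/\gamma)$.

## I. Introduction

The modified Korteweg–de Vries–Burgers (mKdVB) equation
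$$u_t-6\alpha u^2u_x+u_{xxx}=\gamma u_{xx},\qquad \gamma>0,\tag{1}$$
is a basic model for weakly damped long waves with a nonconvex flux. When $\gamma$ is small, its shocks are undular bores containing of order $1/\gamma$ large oscillations. For the KdV–Burgers equation such bores were described by averaging in Refs. [1–3]. The traveling waves of Eq. (1) were classified in Refs. [4,5], and the inviscid bores were constructed in Ref. [6].

Calazans de Brito and Kamchatnov [7] derived the Whitham equations for Eq. (1) with $\alpha>0$ and found their stationary solutions. They concluded that weak viscosity stabilizes the bore and noted that a similar theory can be developed for $\alpha<0$. Their construction gives the shape of the stationary state. It does not show that this state survives perturbations during the time $1/\gamma$ that viscosity needs to act. The standard energy estimate allows growth at a rate of order one, which would amount to a factor $e^{C/\gamma}$.

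The stability theorems known to us do not settle this question. Howard and Zumbrun [8] deduce nonlinear stability from a spectral hypothesis at fixed $\gamma$. For the KdV–Burgers equation, Refs. [9,10] treat oscillatory shocks with a bounded ratio of dispersion to squared viscosity. Recent results for the cubic flux concern monotone profiles [11,12].

The aim of this paper is to answer the question uniformly as $\gamma\to0$, for both signs of $\alpha$. We prove that the bores of Ref. [7] persist on the viscous time scale, as do focusing bores whose boundary values have the same sign. We also prove that focusing bores with boundary values of opposite signs do not persist. The precise statement is collected in Section VI.

Several known ideas are used. Our quadratic form is a viscous version of the second variation of a higher mKdV integral, and such integrals serve as Lyapunov functionals in Refs. [13,14]. The instability of certain exactly periodic focusing waves is taken from Refs. [15,16]. We construct wave packets by a dimension count in the manner of Ref. [17] and pass to the nonlinear problem by Grenier's expansion [18], which was applied to periodic waves in Ref. [19].

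## II. Stationary bores for both signs of nonlinearity

### A. Profiles

By rescaling $u$ we take $\alpha=\pm1$. Denote the boundary values by $a=u_-$ and $b=u_+$, and put
$$c=-a-b,\qquad V=-2\alpha(a^2+ab+b^2),\qquad F(u)=-2\alpha(u-a)(u-b)(u-c).$$
Primes denote derivatives in $\xi=x-Vt$. In this frame Eq. (1) reads $u_t+(F(u)+u''-\gamma u')'=0$, and a stationary bore satisfies
$$U''-\gamma U'+F(U)=0,\qquad U(-\infty)=a,\quad U(+\infty)=b.\tag{2}$$

Up to the symmetry $u\mapsto-u$, we consider three families:

- **Family I:** $\alpha=1$ and $0<a<b$.
- **Family II:** $\alpha=-1$ and $0<b<a$.
- **Family III:** $\alpha=-1$ and $-a/2<b<0$.

Family I consists of the bores of Ref. [7]. Families II and III, together with the dividing case $b=0$, comprise all noncharacteristic Lax shocks of the focusing equation. In each family $F_u(a)>0>F_u(b)$.

Introduce the potential and the energy of Eq. (2),
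$$P(u)=\int_a^uF(s)\,ds,\qquad E=\tfrac12U'^2+P(U),\qquad E'=\gamma U'^2.\tag{3}$$
The critical values of $P$ are $P(a)=0$ and
$$E_b=P(b)=\tfrac12(a+b)|a-b|^3,\qquad E_c=P(c)=\tfrac12\alpha b(2a+b)^3.$$

For $\gamma=0$ a soliton loop through the saddle $(b,0)$ bounds a compact region $\Omega$ of the phase plane. Its interior consists of the center $(a,0)$ and periodic orbits. We have $u\ne c$ on $\Omega$. In families II and III this holds because $c<b<a$, and in family I because $E_c-E_b=a(a+2b)^3/2>0$.

For $\gamma>0$, Eq. (3) shows that one branch of the stable manifold of the saddle lies in the interior of $\Omega$. By LaSalle's principle it tends to $(a,0)$ as $\xi\to-\infty$. This branch is the bore. For small $\gamma$ we place its last extremum at $\xi=0$. Then $U$ is monotone for $\xi\ge0$ and converges locally to the soliton as $\gamma\to0$.

From now on $a,b$ are fixed and $0<\gamma\le1$. **All constants are independent of $\gamma$.** Each derivative of $U$ is uniformly bounded. From $U'^2\le2[P(b)-P(U)]$ and Eq. (2) we get
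$$|U'|+|U''|\le C|U-b|,\qquad U\ne b,\qquad |U-c|\ge C^{-1}.\tag{4}$$
Put $q=F_u(U)=-6\alpha U^2-V$. Equation (3) and the relation $U'''-\gamma U''+qU'=0$ give
$$\int_\xi^\infty U'^2=\frac{E_b-E(\xi)}{\gamma},\qquad \int U''^2=\int qU'^2\le\frac C\gamma.\tag{5}$$
Integrals without limits are taken over the whole line.

### B. Modulation description

This subsection explains the mechanism at the formal level of Whitham theory. The averaging is not used in the proofs.

The Riemann invariants of Ref. [7] are the quantities $r_i=(\nu_j+\nu_k)^2/4$, formed from the zeros $\nu_j$ of $E-P(u)$. They are the roots of the resolvent cubic of this quartic, which for either sign of $\alpha$ is
$$(r-a^2)\left[r-\tfrac12b(a+b)\right]^2=\tfrac12\alpha Er.$$
Let $W(E)=\oint\sqrt{2(E-P(u))}\,du$, so that $W_E$ is the wavelength. Averaging Eq. (3) gives $E'=\gamma W/W_E$, and hence the familiar action law
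$$W(E)=W(E_b)e^{\gamma\xi},\qquad \xi<0.$$

In families I and II the quartic has four real zeros for all $0<E<E_b$. In family III we have $0<E_c<E_b$, and for $0<E<E_c$ two zeros are complex. Two Riemann invariants are then complex on the entire tail
$$\xi<\xi_c=\gamma^{-1}\ln\frac{W(E_c)}{W(E_b)}.$$
Both integrals are elementary. With $\rho^2=2a(a+b)$ and $p=(\rho^2-4b^2)^{1/2}$,
$$W(E_c)=4\pi a|b|(a+b),\qquad W(E_b)=\tfrac23p^3+4b^2p-2b\rho^2\arccos\frac{2b}{\rho}.$$
As $b\to-a/2$, both tend to $\pi a^3$, so this tail fills the whole bore. The inviscid bores of Ref. [6] have real Riemann invariants. Thus it is viscosity that produces the modulationally unstable zone.

### C. Equation for perturbations

Substitution of $u=U+v$ gives
$$v_t=\mathcal Lv+N(v)',\qquad \mathcal Lv=-v'''+\gamma v''-(qv)',\qquad N(v)=2\alpha(3Uv^2+v^3).\tag{6}$$
We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R)$ and put $S(t)=e^{t\mathcal L}$. Operator norms refer to $H^2$. The usual energy estimate gives $\|S(t)\|\le e^{Ct}$.

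For $\gamma>0$, Eq. (6) is locally well posed in $H^2$. Its solutions are smooth for $t>0$ and continue as long as their $H^2$ norm stays bounded.

## III. Energy identity

Define
$$z=-(v''-\gamma v'+qv),\qquad y=U'v'-U''v.$$
These are the linearized mass flux, up to sign, and the Wronskian with the translation mode. Both vanish for $v=U'$. Differentiation gives
$$y'=\gamma y-U'z.\tag{7}$$
For a solution of $v_t=\mathcal Lv$ we also have
$$v_t=z',\qquad z_t=-z'''+\gamma z''-qz',\qquad y_t=U'z''-U''z'.\tag{8}$$

Introduce the function
$$g(u)=-\frac{u+a}{(u-b)(u-c)}.$$
Since $a+b+c=0$, it satisfies
$$gF=2\alpha(u^2-a^2),\qquad g_u=g^2+\frac{b(a+b)}{(u-b)^2(u-c)^2}.\tag{9}$$
With $g$ evaluated at $U$, set
$$Q(v)=\int(z^2-2gzy+g_uy^2)=\int\left[(z-gy)^2+\frac{b(a+b)\,y^2}{(U-b)^2(U-c)^2}\right].\tag{10}$$

The poles at $U=b$ are harmless. For $\hat y=y/(U-b)$, Eqs. (4) and (7) imply
$$|\hat y|\le C(|v|+|v'|),\qquad |gy|\le C|\hat y|,\qquad |(gy)'|\le C(|\hat y|+|z|).\tag{11}$$
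Thus $Q$ is a uniformly bounded form on $H^2$, and the integrations by parts below produce no boundary terms.

Let $v$ be a smooth real solution of the linearized equation. Then
$$\tfrac12Q_t=\int\left[zz_t-gzy_t+y(g_uy_t-gz_t)\right].$$
The first term contributes
$$\int zz_t=\int(-\gamma z'^2-6\alpha UU'z^2).\tag{12}$$
Using $U''=\gamma U'-F$ and $(gF)_u=4\alpha U$, we find
$$g_uy_t-gz_t=\left[g(z''-\gamma z')\right]'+4\alpha Uz'.$$
We integrate the first part of this expression against $y$, use Eq. (7), and add the term $-gzy_t$. The products $zz''$ cancel, leaving
$$\int\left[-gFzz'-\gamma gy(z''-\gamma z')\right]=\int\left[2\alpha UU'z^2-\gamma gy(z''-\gamma z')\right].\tag{13}$$
Equation (7) also gives $\int U'yz=\gamma\int y^2$, so the remaining term is
$$4\alpha\int Uyz'=4\alpha\int\left[UU'z^2-\gamma y(y+Uz)\right].\tag{14}$$

The terms $UU'z^2$ cancel in the sum of Eqs. (12)–(14). We obtain the exact identity
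$$Q_t=-2\gamma D(v),\qquad D(v)=\int\left\{z'^2-z'\left[(gy)'+\gamma gy\right]+4\alpha y(y+Uz)\right\}.\tag{15}$$
By Eq. (11),
$$D(v)\ge\tfrac12\|z'\|_0^2-C\left(\|z\|_0^2+\|\hat y\|_0^2\right).\tag{16}$$
If $Q$ and $D$ are extended to Hermitian forms, Eq. (15) reads $\operatorname{Re}Q(v,\mathcal Lv)=-\gamma D(v)$ for all complex $v\in H^5$.

Finally, the definition of $z$ gives $\|v''\|_0\le\|z\|_0+C\|v\|_1$. Interpolation then yields
$$\|v\|_2\le C\left(\|z\|_0+\|v\|_{-1}\right).\tag{17}$$

These relations hold in all three families. The families differ in the sign of the coefficient $b(a+b)$ in Eq. (10).

## IV. Bores with boundary values of the same sign

In families I and II we have $b(a+b)>0$. By Eqs. (10) and (11), $Q$ is then uniformly equivalent to $\|z\|_0^2+\|\hat y\|_0^2$. For the linearized equation, Eqs. (15) and (16) give
$$Q_t\le-\gamma\|z'\|_0^2+2K\gamma Q$$
with a constant $K$. Hence $\|z(t)\|_0\le Ce^{K\gamma t}\|v(0)\|_2$. Since $v_t=z'$,
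$$\|v(t)\|_{-1}\le\|v(0)\|_{-1}+\int_0^t\|z\|_0\,d\tau.$$
Equation (17) now yields
$$\|S(t)\|\le C(1+t)e^{K\gamma t},\qquad t\ge0.\tag{18}$$

For the nonlinear equation (6), $Q_t$ contains the additional term $2Q(v,N')$. The only part of it with three derivatives of $N$ is $-2\int(z-gy)N'''$. Integrating this part once by parts and using Eq. (11), we get
$$|Q(v,N')|\le C\left(\|z'\|_0+Q^{1/2}\right)\|N\|_2.$$
The factor $\|z'\|_0$ is absorbed by the dissipation, and therefore
$$Q_t\le C\gamma Q+C\gamma^{-1}\|N\|_2^2.$$

Put $J^2=Q+\gamma^2\|v\|_{-1}^2$. Then $J\le C\|v\|_2$, and Eq. (17) gives $\|v\|_2\le CJ/\gamma$. While $J\le\gamma^3$, we have $\|N\|_2\le C\|v\|_2^2\le CJ^2/\gamma^2$. Using also $v_t=(z+N)'$, we obtain
$$(J^2)_t\le C\gamma J^2+C\gamma^{-5}J^4\le2K\gamma J^2,$$
after increasing $K$. With $\delta=\|v(0)\|_2$, a continuity argument gives
$$\|v(t)\|_2\le C\gamma^{-1}\delta e^{K\gamma t}\quad\text{as long as}\quad C\delta e^{K\gamma t}\le\gamma^3.\tag{19}$$

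The standard energy estimate controls a perturbation for a time of order $\ln(1/\delta)$. Estimate (19) controls it for a time of order $\gamma^{-1}\ln(\gamma^3/\delta)$.

## V. Bores with boundary values of opposite signs

In this section the bore belongs to family III and $\gamma$ is sufficiently small.

### A. Growth rate of the inviscid waves

For an inviscid profile $\tilde U$ with orbit in $\Omega$, consider
$$\lambda v+v'''+(F_u(\tilde U)v)'=0.\tag{20}$$
We say that $\lambda$ belongs to the spectrum of $\tilde U$ if Eq. (20) has a nonzero solution with $(v,v',v'')$ bounded. Define $\sigma_*$ as the supremum of $\operatorname{Re}\lambda$ over the spectra of all periodic orbits in $\Omega$.

This number is finite. Indeed, for a Floquet solution with a multiplier of modulus one, integration over a period gives
$$\operatorname{Re}\lambda\oint|v|^2d\xi=-\tfrac12\oint(F_u(\tilde U))'|v|^2d\xi.$$

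We use two published results.

1. A periodic wave of the focusing mKdV equation has spectrum in $\operatorname{Re}\lambda>0$ if its quartic $E-P(u)$ has two simple real zeros and two nonreal zeros (Theorem 2 of Ref. [15]; see also Ref. [16]).
2. An isolated unstable eigenvalue of a solitary wave is a limit of spectral points of the periodic waves that converge to it [20].

The first applies for $0<E<E_c$, so $\sigma_*>0$.

The constant states have purely imaginary spectrum. A spectral point of the soliton with $\operatorname{Re}\lambda>0$ would therefore be an isolated eigenvalue, and the second result would give $\operatorname{Re}\lambda\le\sigma_*$. Consequently, no orbit in $\Omega$ has spectrum in $\operatorname{Re}\lambda>\sigma_*$.

### B. Upper bound on the growth

Fix $\beta>\sigma_*$. We first prove that
$$\|v\|_2\le C\|f\|_2,\qquad f=(\lambda-\mathcal L)v,\quad v\in H^5,\quad\operatorname{Re}\lambda\ge\beta.\tag{21}$$

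*Large $|\lambda|$.* Equations (15) and (16) give
$$\operatorname{Re}\lambda\,Q(v)\le C\|v\|_2\|f\|_2+C\gamma\|v\|_2^2.$$
Although the second term in Eq. (10) is now negative, Eqs. (11), (17) and interpolation imply
$$Q(v)\ge C^{-1}\|v\|_2^2-C\|v\|_{-1}^2.$$
From $\lambda v=z'+f$ we also have $\|v\|_{-1}\le C|\lambda|^{-1}(\|v\|_2+\|f\|_2)$. These three inequalities prove Eq. (21) for small $\gamma$ and $|\lambda|\ge R$, where $R$ is a sufficiently large constant.

*Bounded $|\lambda|$.* Write the homogeneous equation as $X'=AX$, where $X=(v,v',v'')$. We claim that for $|\lambda|\le R$ and $\operatorname{Re}\lambda\ge\beta$, every bounded solution of $X'=AX+G$ satisfies
$$\sup|X|\le C\sup_x\|G\|_{L^2(x,x+1)}.\tag{22}$$

Otherwise there would be sequences $\gamma_n\to0$, $\lambda_n\to\lambda$ and $X_n$ with $\sup|X_n|=1$, whose forcing terms tend to zero in this norm. Translate them so that $|X_n(0)|\ge1/2$. Since $\Omega$ is compact, a subsequence of the translated profiles converges locally to an inviscid profile $\tilde U$. By the Arzelà–Ascoli theorem, a further subsequence of $X_n$ converges to a nonzero bounded solution of Eq. (20). This contradicts $\operatorname{Re}\lambda>\sigma_*$.

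Now let $X$ correspond to $v$ in Eq. (21), and apply Eq. (22) to $e^{-\kappa|\xi-x|}X$. For small fixed $\kappa>0$, the term containing the derivative of the weight is absorbed. Hence
$$|X(x)|^2\le C\int e^{-2\kappa|\xi-x|}|f(\xi)|^2d\xi.$$
Integration in $x$ completes the proof of Eq. (21).

The operator $\lambda-\mathcal L$ is invertible for large positive $\lambda$. By Eq. (21) and continuation, it has a uniformly bounded inverse throughout $\operatorname{Re}\lambda\ge\beta$.

We apply the quantitative Gearhart–Prüss theorem [21]. It states that a Hilbert space semigroup bounded by $e^{C_1t}$, whose resolvent is bounded by $C_2$ in $\operatorname{Re}\lambda\ge\beta$, is bounded by $Ce^{\beta t}$ with $C$ depending only on $C_1,C_2,\beta$. Thus
$$\|S(t)f\|_s\le C_se^{\beta t}\|f\|_s,\qquad s=2,5,8,\dots\tag{23}$$
The higher values of $s$ follow from $s=2$, because $S(t)$ commutes with $\mathcal L$ and $\|f\|_{2+3k}$ is uniformly equivalent to $\|f\|_2+\|\mathcal L^kf\|_2$.

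### C. Amplified wave packets

Fix $0<\sigma_0<\sigma_*$. Choose a periodic orbit, of energy $E_1\in(0,E_b)$, that has a spectral point $\lambda_0$ with $\operatorname{Re}\lambda_0>\sigma_0$. Let $M(\lambda)$ be the monodromy matrix of Eq. (20), based at a maximum of the wave. It is entire in $\lambda$ and has determinant one.

We first find $\lambda$ near $\lambda_0$ for which two multipliers lie strictly inside the unit circle.

No branch of the multipliers is a constant of modulus one, since the spectrum would then be the whole plane. By the open mapping theorem, applied in a Puiseux coordinate, $\lambda_0$ is not an isolated spectral point. Branch points and critical points of nonconstant branches are discrete. We may therefore move $\lambda_0$ slightly within the spectrum so that the three multipliers $m_j$ are locally analytic and those of modulus one have nonzero derivatives.

Since $m_1m_2m_3=1$, either one or all three lie on the unit circle.

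- If one does, the other two lie on opposite sides of the circle. A small change of $\lambda$ moves the first one inside.
- If all three do, the numbers $d_j=\partial_\lambda\ln m_j$ are nonzero and sum to zero. Choose $\theta$ with all $\operatorname{Re}(d_je^{i\theta})\ne0$. In one of the directions $\pm e^{i\theta}$, exactly two multipliers move inside.

Fix such a $\lambda$, with $\sigma=\operatorname{Re}\lambda>\sigma_0$. Split $\mathbb C^3=Y^s\oplus Y^u$ into the stable and unstable subspaces of $M(\lambda)$, where $\dim Y^s=2$. In suitable norms, the inverse of every matrix close to $M(\lambda)$ preserves the cone $|X^u|\le|X^s|$ and expands $|X^s|$ there by at least a fixed factor $\Lambda>1$.

Now consider the exact equation $\mathcal Lv=\lambda v$ on the bore. Fix $E_2\in(E_1,E_b)$ close to $E_1$. Let $\xi_0<\dots<\xi_n$ be the successive maxima of $U$ at which $E_1\le E\le E_2$. By continuous dependence, the transfer matrices between consecutive maxima are close to $M(\lambda)$. Equation (3) shows that $E$ changes by $O(\gamma)$ between them, so $n\ge(C\gamma)^{-1}$.

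The solutions with $X(\xi_n)\in Y^s$ form a two-dimensional space. By the cone property they satisfy
$$|X(\xi_n)|\le C\Lambda^{-n}|X(\xi_0)|\le Ce^{-\nu/\gamma}|X(\xi_0)|\tag{24}$$
with a constant $\nu>0$.

At $-\infty$ the coefficients converge exponentially, and the characteristic equation is
$$\mu^3-\gamma\mu^2+F_u(a)\mu+\lambda=0.$$
It has no imaginary roots when $\operatorname{Re}\lambda>0$. For large positive $\lambda$ exactly two roots have positive real parts, so the same is true throughout this half-plane. The solutions that decay exponentially at $-\infty$ thus form another two-dimensional space.

The full solution space has dimension three, so these two spaces have a nonzero common element. Cut it off smoothly on $[\xi_n-1,\xi_n]$, normalize it in $L^2$, and call the result $\phi$.

Local regularity for the ordinary differential equation gives $|X(\xi_0)|\le C\|\phi\|_0$. The residual is supported in the cutoff interval and is controlled by Eq. (24). The equation then bounds all derivatives of $\phi$. For every $s\ge0$ we obtain
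$$\|\phi\|_0=1,\qquad\|\phi\|_s\le C_s,\qquad\|(\mathcal L-\lambda)\phi\|_s\le C_se^{-\nu/\gamma},\tag{25}$$
and $\phi=0$ for $\xi\ge\xi_n$.

Comparison with Eq. (21) shows that $\sigma\le\sigma_*$. Duhamel's formula and Eq. (23) give
$$\|S(t)\phi-e^{\lambda t}\phi\|_s\le C_se^{\beta t-\nu/\gamma}.\tag{26}$$
In particular,
$$\|S(t)\|\ge\tfrac12e^{\sigma_0t},\qquad0\le t\le\frac{\nu}{2\beta\gamma}.\tag{27}$$

### D. Nonlinear stage

Take $\sigma_0=3\sigma_*/4$ and $\beta=5\sigma_*/4$. Then $\beta-\sigma<2\sigma/3$, and in particular $\beta<2\sigma$. Put $\delta=e^{-\nu/\gamma}$. For a small fixed $\varepsilon>0$, define $T$ by
$$\delta e^{\sigma T}=\varepsilon,\qquad\text{so that}\qquad T\le\frac{\nu}{\sigma\gamma}.$$
Multiply $\phi$ by a constant of modulus one so that $\|\operatorname{Re}(e^{\lambda T}\phi)\|_0\ge e^{\sigma T}/2$. We solve Eq. (6) with $v(0)=\delta\operatorname{Re}\phi$.

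Set $v_1=\operatorname{Re}S(t)\phi$. On $[0,T]$ the error in Eq. (26) is at most $C_se^{\sigma t}e^{-\nu/(3\gamma)}$. For $k\ge2$, define $v_k$ by $v_k(0)=0$ and
$$\partial_tv_k=\mathcal Lv_k+2\alpha\Big(3U\sum_{i+j=k}v_iv_j+\sum_{i+j+l=k}v_iv_jv_l\Big)',$$
where all indices are positive. Since $k\sigma>\beta$, induction using Eq. (23) gives
$$\|v_k(t)\|_s\le C_{k,s}e^{k\sigma t},\qquad0\le t\le T.$$
The sum $v^{\rm app}=\sum_{k=1}^m\delta^kv_k$ therefore solves Eq. (6) with a residual of $H^2$ norm at most $C_m(\delta e^{\sigma t})^{m+1}$.

Let $w=v-v^{\rm app}$. As long as $\|w\|_2\le1$ and $\|v^{\rm app}\|_4\le1$, the ordinary $H^2$ energy estimate gives
$$\frac d{dt}\|w\|_2\le K_0\|w\|_2+C_m(\delta e^{\sigma t})^{m+1}.$$
Here dispersion contributes nothing, viscosity has a favorable sign, and the term containing $w''w'''$ is integrated by parts. Thus $K_0$ is independent of both $\gamma$ and $m$.

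Choose $m$ with $(m+1)\sigma>K_0$, and then choose $\varepsilon$ small. Gronwall's inequality gives $\|w\|_2\le C\varepsilon^{m+1}$ on $[0,T]$, and both assumed bounds hold there. For small $\gamma$ we conclude that
$$\|v(T)-\delta\operatorname{Re}(e^{\lambda T}\phi)\|_2\le C\varepsilon^2.$$
Consequently,
$$\|v(T)\|_0\ge\tfrac12\varepsilon-C\varepsilon^2,\qquad\|v(T)\|_{L^2(\xi_n,\infty)}\le C\varepsilon^2.\tag{28}$$

It remains to show that this change is not a displacement of the bore. Put $\Delta_h=U(\cdot+h)-U$. Since $E(\xi_n)\le E_2<E_b$, Eq. (5) and Taylor's formula give
$$\|\Delta_h\|_0\le C|h|\gamma^{-1/2},\qquad\|\Delta_h\|_{L^2(\xi_n,\infty)}\ge\left(|h|\sqrt{E_b-E_2}-Ch^2\right)\gamma^{-1/2}.$$
These two norms are therefore uniformly comparable for $|h|\le h_0$, where $h_0$ is a small constant.

For $|h|\ge h_0$ we use the leading soliton. For small $\gamma$ we have $\xi_n<0$. Monotonicity of $U$ on $[0,\infty)$ and convergence to the soliton give
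$$\|\Delta_h\|_{L^2(\xi_n,\infty)}\ge\|\Delta_{h_0}\|_{L^2(0,1)}\ge C^{-1}.$$
Here we integrate over $[0,1]$ if $h>0$ and over $[|h|,|h|+1]$ if $h<0$.

Let $d=\|v(T)-\Delta_h\|_0$. By Eq. (28), $\|\Delta_h\|_{L^2(\xi_n,\infty)}\le d+C\varepsilon^2$. If $|h|\ge h_0$, this gives $d\ge C^{-1}-C\varepsilon^2$. If $|h|\le h_0$, it gives
$$\tfrac12\varepsilon-C\varepsilon^2\le d+\|\Delta_h\|_0\le C(d+\varepsilon^2).$$
For sufficiently small fixed $\varepsilon$, both cases imply
$$\inf_h\|u(\cdot,T)-U(\cdot+h)\|_0\ge\varepsilon/C.\tag{29}$$

## VI. Classification of bores by their response to perturbations

Equations (18), (19), (23), (27) and (29) prove the following statement.

**Theorem.** Fix the boundary values $a=u_-$ and $b=u_+$, and let $U$ be the stationary bore of Eq. (1). All constants below are independent of $\gamma$.

**(i) Same sign.** Suppose that $\alpha=1$ and $0<a<b$, or that $\alpha=-1$ and $0<b<a$. There are $C,K>0$ such that, for all $0<\gamma\le1$ and $t\ge0$,
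$$\|e^{t\mathcal L}\|_{H^2\to H^2}\le C(1+t)e^{K\gamma t}.$$
Every solution with $\|u(\cdot,0)-U\|_{H^2}=\delta$ satisfies, in the frame of the bore,
$$\|u(\cdot,t)-U\|_{H^2}\le\frac{C\delta}{\gamma}e^{K\gamma t}\quad\text{for}\quad0\le t\le\frac1{K\gamma}\ln\frac{\gamma^3}{C\delta}.$$

**(ii) Opposite signs, linear growth.** Suppose that $\alpha=-1$ and $-a/2<b<0$. The rate $\sigma_*$ defined in Section V A is positive. For every $\eta\in(0,\sigma_*)$ there are $C,\tau>0$ such that, for all sufficiently small $\gamma$,
$$\tfrac12e^{(\sigma_*-\eta)t}\le\|e^{t\mathcal L}\|_{H^2\to H^2}\le Ce^{(\sigma_*+\eta)t},\qquad0\le t\le\tau/\gamma.$$

**(iii) Opposite signs, nonlinear growth.** Under the hypothesis of (ii), there are $\nu,\varepsilon_*,C>0$ with the following property. For every sufficiently small $\gamma$ there are a real smooth solution and a time $T\le C/\gamma$ such that
$$\|u(\cdot,0)-U\|_{H^s}\le C_se^{-\nu/\gamma}\quad\text{for every }s\ge0,$$
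while
$$\inf_h\|u(\cdot,T)-U(\cdot+h)\|_{L^2}\ge\varepsilon_*.$$

For comparison, in case (i) every perturbation of size $e^{-\nu/\gamma}$ remains exponentially small until times of order $\gamma^{-2}$.

The theorem also applies to the Gardner–Burgers equation, obtained by adding $6\beta_0uu_x$ to the left side of Eq. (1). After a Galilean transformation, one measures $a$ and $b$ from the inflection point $\beta_0/(2\alpha)$.

## VII. Conclusion

The stationary bores of Ref. [7] persist under perturbations of the full mKdVB equation on the time scale of their modulation theory, for arbitrarily small viscosity. The same holds in the focusing case when the boundary values have the same sign. When they have opposite signs, a stationary bore still exists, but no stability estimate with a threshold polynomial in $\gamma$ can hold for it. The two situations are separated by the sign of $u_+(u_-+u_+)$, the coefficient in the exact form (10).

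These results do not decide the limit $t\to\infty$ at fixed $\gamma$. We have not proved asymptotic stability in case (i), or convergence to the bore from a step. In case (iii) the departure is measured in $L^2$, and we have not shown that $\mathcal L$ has an unstable eigenvalue, so the amplified packet may eventually leave the bore and decay.
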